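\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{problem}{Sharp Extension Problem}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp criteria for continuous extension]{Sharp Criteria for the Continuous Extension of Conformal Maps of Generalized Jordan Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

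\begin{abstract}
Luo and Yao extended Carath\'eodory's Continuity Theorem to conformal maps $\varphi:U\to\Omega$ of generalized Jordan domains. They assume that the non-degenerate components of $\partial\Omega$ have summable diameters, and that the point components of $\partial U$ or of $\partial\Omega$ have $\sigma$-finite length. We replace each half of their theorem by a necessary and sufficient condition. On the side of $U$, we determine exactly which sets of point components can be allowed. They include all conformally removable sets and some sets of positive area, and the same class is optimal in Ntalampekos' theorem on cofat domains. On the side of $\Omega$, we determine exactly for which domains bounded by a Peano compactum every such $\varphi$ extends. No summability is needed here, and removability of the point components turns out to be insufficient.
\end{abstract}

\maketitle

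\section{Introduction}

Throughout the paper, $\varphi:U\to\Omega\subset\Ch$ is a conformal homeomorphism of a {\bf generalized Jordan domain}. This means that the components of $\partial U$ are points and Jordan curves, and that only finitely many of them exceed any given positive diameter. We want to know precisely when $\varphi$ extends continuously to $\overline U$. The model is the following classical result; see \cite[Chapter 2]{Pom}.

\begin{Thm}[{\bf Continuity Theorem}]\label{A}
A conformal map of the unit disk $\D$ onto $\Omega$ extends continuously to $\overline\D$ exactly when $\partial\Omega$ is locally connected.
\end{Thm}

In general, if $\varphi$ extends then $\partial\Omega$ is a {\bf Peano compactum}: its components are locally connected, and only finitely many of them exceed any given positive diameter \cite[Theorem 3.1]{LY}. Let us say that {\bf the Continuity Theorem holds for $\varphi$} if the converse is also true, so that $\varphi$ extends if and only if $\partial\Omega$ is a Peano compactum. We write $\Omega\in\ell^p$ if $\partial\Omega$ has at most countably many non-degenerate components and their diameters are $p$-summable.

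\begin{Thm}[{\bf Luo--Yao} {\cite[Theorems 4.6 and 4.9]{LY}}]\label{B}
If $\Omega\in\ell^1$, the Continuity Theorem holds for $\varphi$ in each of the following cases.
\begin{itemize}
\item[(i)] The set of point components of $\partial U$ has $\sigma$-finite length.
\item[(ii)] The set of point components of $\partial\Omega$ has $\sigma$-finite length.
\end{itemize}
\end{Thm}

Another line of results \cite{HS93,HS94,Sch,NY} concerns {\bf cofat} domains. For these there is $\tau>0$ such that ${\rm Area}(Q\cap D_r(z))\ge\tau r^2$ whenever $Q$ is a complementary component, $z\in Q$, and the disk $D_r(z)$ does not contain $Q$. The strongest of these results uses CNED sets. A set is CNED if the modulus of the curves joining two continua is unchanged when one keeps only the curves that meet the set countably often.

\begin{Thm}[{\bf Ntalampekos} {\cite[Theorem 1.4(i)]{N1}}]\label{C}
Suppose that $U$ is cofat, that every compact set of point components of $\partial U$ is CNED, and that $\Omega\in\ell^2$ is a generalized Jordan domain. Then $\varphi$ extends continuously to $\overline U$.
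\end{Thm}

It is remarked in \cite{N1} that the method also applies in the setting of Theorem \ref{B}. Very recently, building on preprints of OpenAI \cite{O1,O2}, Ntalampekos identified the compact CNED sets with the conformally removable ones \cite[Theorem 1.5]{N3}. Removability is therefore the weakest hypothesis on point components that these works provide. Some hypothesis is needed, since Gehring and Martio \cite[Theorem 4.1]{GM} found a conformal map that blows up one point of a totally disconnected boundary to a circle. This leads to the following.

\begin{problem}
Which sets of point components of $\partial U$ can be allowed in Theorems \ref{B} and \ref{C}? For which domains $\Omega$ does every $\varphi$ extend?
\end{problem}

We answer both questions. Removability is not the answer to either.

\begin{deff}\label{weak}
Let $K$ be a totally disconnected compact set and $z_0\in K$. Let $\Gamma(K,z_0,r)$ consist of the Jordan curves in $D_r(z_0)$ that surround $z_0$ and meet $K$ in at most countably many points. We call $z_0$ a {\bf countably weak point} of $K$ if this family has infinite modulus for all small $r>0$.

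An arbitrary set $E\subset\Ch$ is {\bf countably weak} if every $z_0\in\Ch$ is a countably weak point of every totally disconnected compact set $K$ with $z_0\in K\subset E\cup\{z_0\}$.
\end{deff}

\begin{maintheorem}[{\bf First Sharp Continuity Theorem}]\label{T1}
Let $E\subset\Ch$. Consider all conformal maps $\varphi:U\to\Omega$ of generalized Jordan domains such that all but countably many point components of $\partial U$ lie in $E$. The following are equivalent.
\begin{itemize}
\item[(a)] $E$ is countably weak.
\item[(b)] The Continuity Theorem holds for every such $\varphi$ with $\Omega\in\ell^1$.
\item[(c)] The Continuity Theorem holds for every such $\varphi$ with $U$ cofat and $\Omega\in\ell^2$.
\end{itemize}
Moreover, if $z_0$ is not a countably weak point of a totally disconnected compact set $K$, then $\Ch\setminus K$ can be mapped conformally onto a domain whose only non-degenerate boundary component is a circle, corresponding to $z_0$.
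\end{maintheorem}

A set whose compact subsets are conformally removable is countably weak (Proposition \ref{removable}), and so are some sets of positive area (Example \ref{area}). Thus Theorem \ref{T1} strictly improves Theorems \ref{B}(i) and \ref{C}, and no larger class of sets is possible. Note that it characterizes the set $E$, and not an individual domain $U$ with prescribed Jordan curves.

The terminology comes from the {\bf weak} boundary components of Gr\"otzsch and Sario, which remain points under all conformal maps. Jurchescu \cite{Jur} characterized them by the infinite modulus of the surrounding curves that {\em avoid} the boundary. The main difficulty in Theorem \ref{T1} is to blow up one point while all the others remain points.

To answer the second question, call the components of $\Ch\setminus\Omega$ the {\bf holes} of $\Omega$. A curve $\gamma$ is {\bf tame} for $\Omega$ if it meets no non-degenerate hole and $\gamma(t)\in\Omega$ for all but countably many $t$.

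\begin{deff}\label{accessible}
For a non-degenerate hole $P$ of $\Omega$, let $g_P:\D\to\Ch\setminus P$ be a Riemann map. For an arc $I\subset\partial\D$, let $\Gamma(P,I)$ consist of the curves $\gamma:[0,1)\to\D$ that tend to a point of $I$ and for which $g_P\circ\gamma$ is tame. We call $\Omega$ {\bf countably accessible} if $\Gamma(P,I)$ has positive modulus for all $P$ and all non-degenerate arcs $I$.
\end{deff}

\begin{maintheorem}[{\bf Second Sharp Continuity Theorem}]\label{T2}
Let $\Omega$ be a domain whose boundary is a Peano compactum. Then there are conformal maps of generalized Jordan domains onto $\Omega$. All of them extend continuously to the closure if and only if $\Omega$ is countably accessible.
\end{maintheorem}

Theorem \ref{T2} contains Theorem \ref{B}(ii); see Proposition \ref{lines}. It also shows that $\ell^1$ is the best possible condition on the diameters in Theorem \ref{B} (Example \ref{slits}). Finally, it shows that the two halves of Theorem \ref{B} behave differently: $\sigma$-finite length can be relaxed to removability in (i), but not in (ii) (Example \ref{gates}).

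\begin{remark*}
Applying either theorem to $\varphi$ and either theorem to $\varphi^{-1}$ gives results of Osgood--Taylor--Carath\'eodory type. For instance, a conformal map between generalized Jordan domains extends to a homeomorphism of the closures if both are countably accessible. The same is true if both have countably weak sets of point components, and either both are in $\ell^1$ or both are cofat.
\end{remark*}

The sufficiency proofs are length--area arguments in the tradition of \cite{HS94,Sch,LY,N1}. Most of the work goes into necessity, where conformal maps have to be constructed. Section \ref{S2} turns a conformal metric into continuous functions of finite energy. Section \ref{S3} changes the conformal structure on the holes so that such a function becomes a Sobolev function across them. These two sections are close to \cite{N3} and \cite{O1} respectively, as explained there, but do not rely on either. Section \ref{S4} proves the main theorems, and Section \ref{S5} contains the examples.

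\section{Tame Curves and Their Potentials}\label{S2}

Distances, lengths and areas are spherical unless a plane coordinate has been chosen. A {\bf weight} is a Borel function $\rho\ge0$ in $L^2(\Ch)$. We use the following known facts.

\begin{itemize}
\item[(F1)] A homeomorphism $\varphi:U\to\Omega$ of domains induces a bijection $\varphi^B$ between their holes. Put $\varphi^*(z)=\{\varphi(z)\}$ for $z\in U$, and $\varphi^*(z)=\varphi^B(Q)$ for $z$ in a hole $Q$. Then $\varphi^*$ is upper semicontinuous and takes continua to continua \cite[Section 3]{N1}.
\item[(F2)] If $\partial\Omega$ is a Peano compactum, then $\Omega$ is a finite union of subdomains of arbitrarily small diameter. Every boundary point of a generalized Jordan domain $U$ has arbitrarily small neighborhoods that meet $U$ in a connected set \cite[Theorems 2.6 and 2.1]{LY}.
\item[(F3)] The inverse of a Riemann map takes connected sets of small diameter to sets of uniformly small diameter (Koebe's lemma).
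\item[(F4)] A curve family has modulus zero if and only if some weight has infinite integral over all of its locally rectifiable members. This holds for the non-constant curves that meet, or tend to a point of, a given countable set.
\item[(F5)] A continuous function on an interval is absolutely continuous if it is locally so off a countable closed set and its derivative is integrable.
\item[(F6)] Let $\rho$ be a weight and $V$ a domain. By Fubini's theorem, almost every point of $V$ lies on a segment of finite $\rho$-length, and any two non-constant curves in $V$ are joined in $V$ by a polygon of finite $\rho$-length.
\end{itemize}

For a domain $V$, let $\DD(V)$ be the Hilbert space of real functions $u\in W^{1,2}_{\rm loc}(V)$ with
\[
\|u\|^2=\int_V|\nabla u|^2+\int_{B_0}u^2<\infty,
\]
where $B_0\Subset V$ is a fixed disk. The first term is the {\bf energy} of $u$.

A {\bf generalized Jordan set} in an open set $G$ is a relatively closed set $K\subset G$ whose components are points and closed Jordan domains, only finitely many of which exceed any given positive diameter. If $G$ is connected, so is $G\setminus K$. A curve in $G$ is {\bf tame} for $(G,K)$ if it avoids the non-degenerate components of $K$ and lies in $K$ for only countably many parameters. A function $v:G\setminus K\to\mathbb R$ is a {\bf potential} for $(G,K)$ if there is a weight $\rho$ such that
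\begin{equation}\label{pot}
|v(x)-v(y)|\le\int_\gamma\rho\,ds
\end{equation}
for every rectifiable tame curve $\gamma$ with end points $x,y\notin K$. A potential is absolutely continuous on almost all horizontal and vertical segments in $G\setminus K$. Hence it is measurable, lies in $W^{1,2}_{\rm loc}(G\setminus K)$, and has finite energy.

The first lemma is a planar form of \cite[Lemma 2.4]{N3}. Any weight can be enlarged to satisfy its hypothesis.

\begin{lemm}\label{switch}
Let $V$ be open, and let $\rho\ge1$ be a weight with $\rho(z)\to\infty$ as $z\to\partial V$ in $V$. Let $\gamma_n$ be rectifiable curves that lie in $V$ except for countably many parameters. Suppose that their end points converge to $x\ne y$ and that $\limsup\int_{\gamma_n}\rho\le L<\infty$. Then for each $\eps>0$ there is a curve $\gamma:[0,1]\to\Ch$ from $x$ to $y$, with $\int_\gamma\rho\le L+\eps$, such that each compact subcurve of $\gamma|_{(0,1)}$ consists of finitely many subcurves of the $\gamma_n$ and arcs in $V$.
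\end{lemm}

\begin{proof}
Parametrize $\gamma_n$ on $[0,1]$ with constant speed. The speeds are bounded above and below, so we may assume $\gamma_n\to\gamma_\infty$ uniformly. Since $\rho\to\infty$ at $\partial V$, the time that $\gamma_n$ spends near $\Ch\setminus V$ is uniformly small. Thus $\gamma_\infty^{-1}(V)$ is dense. We can therefore choose increasing times $t_i$, $i\in\mathbb Z$, such that the points $z_i=\gamma_\infty(t_i)$ lie in $V$, satisfy $z_i\ne z_{i+1}$, and tend to $x$ and $y$ as $i\to-\infty$ and $i\to+\infty$.

By the Cauchy--Schwarz inequality, every point is the center of arbitrarily small circles of arbitrarily small $\rho$-length. Take disks $B_i\Subset V$ centered at $z_i$, with radii tending to $0$, such that $\overline{B_i}\cap\overline{B_{i+1}}=\emptyset$ and $\sum_i\int_{\partial B_i}\rho<\eps/2$. Let $c_i$ be the lower limit of the $\rho$-lengths of $\gamma_n|_{[t_i,t_{i+1}]}$. Fatou's lemma gives $\sum c_i\le L$. For each $i$, some $\gamma_n$ has a subcurve from $\partial B_i$ to $\partial B_{i+1}$ of $\rho$-length less than $c_i+2^{-|i|-3}\eps$. Join these subcurves by arcs of the circles. The resulting curve has finite length, so it tends to $x$ and $y$ at its two ends.
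\end{proof}

The chains in the next proof are those of Ben Yaacov's Urysohn lemma \cite{BY}, which was applied to this kind of problem in \cite[Lemma 3.1]{N3}. In our setting there is an extra obstacle: two tame curves that meet on the boundary of a hole cannot be concatenated. We overcome it with {\bf Bagemihl's Theorem} \cite{Bag}. It says that an arbitrary function from a Jordan domain to $[0,\infty]$ has at most countably many {\bf ambiguous points}, that is, boundary points at which it has different limits along two arcs.

\begin{lemm}\label{density}
Let $K$ be a generalized Jordan set in $\Ch$, and $V=\Ch\setminus K$. Every potential $v$ for $(\Ch,K)$ is a limit in $\DD(V)$ of functions that are continuous on $\Ch$.
\end{lemm}

\begin{proof}
By truncation we may assume $0\le v\le1$. Take $\rho$ satisfying \eqref{pot} and the hypothesis of Lemma \ref{switch}. Fix $\eps>0$ and a compact set $A\subset V$ such that $v|_A$ is continuous.

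A {\bf leg} is a constant curve, or a rectifiable curve on $[0,1]$ that is tame on $(0,1)$. Given $\delta_1,\dots,\delta_k>0$, a {\bf $k$-chain} is a finite sequence of legs, starting at some $y\in A$, in which each leg is linked to the next by a {\bf jump} of some order $j\le k$. This means that the end of the one is at distance at most $\delta_j$ from the start of the other. The {\bf price} of the chain for a weight $\sigma$ is $v(y)$, plus the $\sigma$-lengths of the legs, plus $2^{-j}$ for each jump of order $j$.

We shall choose numbers $\delta_k$ and weights $\rho=\rho_0\le\rho_1\le\cdots$, with $\|\rho_{k+1}-\rho_k\|_2\le2^{-k}$, so that the infimum $u_k(x)$ of the $\rho_k$-prices of $k$-chains ending at $x$ satisfies
\begin{equation}\label{induct}
u_k\ge v-\eps(1-2^{-k})\quad\text{on }A.
\end{equation}
For $k=0$ this follows from \eqref{pot}. Suppose it holds for $k$. Let $Z$ be the countable set of ambiguous points of $u_k|_{\Ch\setminus P}$, where $P$ runs over the non-degenerate components of $K$. By (F4), choose $\rho_{k+1}$ with infinite integral over every non-constant curve that meets $Z$.

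Assume that \eqref{induct} fails for $k+1$ with each choice $\delta_{k+1}=1/n$. The offending chains have price less than $1$, and so at most $2^{k+1}$ jumps. Pass to a subsequence along which the number and orders of the jumps are constant, and the end points and $\rho_{k+1}$-lengths of the legs converge. By Lemma \ref{switch}, we obtain a chain from $A$ to some $x\in A$ whose $\rho_{k+1}$-price is less than $v(x)-\eps(1-2^{-k})$, and whose jumps of order $k+1$ have length zero. Delete these jumps. Wherever two legs now meet, merge them if one is constant or if the common point is not in a non-degenerate component of $K$. Each remaining junction without a jump is a point $z\in\partial P\setminus Z$ between two non-constant legs.

We claim that at each point of this chain, $u_k$ is at most the price paid so far. If $y$ is an interior point of a non-constant leg, any $k$-chain ending at $y$ can be prolonged along that leg. So the claim propagates along legs, and it clearly propagates across a jump and the following leg. The same prolongation shows that $u_k$ has limits in $[0,\infty]$ at both ends of every non-constant leg. At a junction $z\notin Z$ the two limits agree, so the claim propagates there too. At $x$, the claim contradicts \eqref{induct}. This completes the induction.

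Let $\sigma=\lim\rho_k$. Let $u(x)$ be the minimum of $1$ and the infimum of the $\sigma$-prices of all chains ending at $x$. Then $v-\eps\le u\le v$ on $A$. Appending a jump gives $|u(x)-u(y)|\le2^{-j}$ when $\dist(x,y)\le\delta_j$, so $u$ is continuous. Appending a segment gives $u\in\DD(V)$ with $|\nabla u|\le2\sigma$. Now let $\eps\to0$ and, by Lusin's theorem, let $A$ exhaust $V$ in measure. The functions $u$ stay bounded in $\DD(V)$ and tend to $v$ in measure, hence weakly. Since the weak closure of a subspace equals its norm closure, the lemma follows.
\end{proof}

\section{On Changing the Conformal Structure of the Holes}\label{S3}

\subsection{Totally Disconnected Sets}
Let $K\subset\C$ be compact and totally disconnected, and let $V=\Ch\setminus K$. Let $X$ be the Banach space $C(\Ch)\cap\DD(V)$, with norm $\sup|u|+\|u\|$.

\begin{theo}\label{realize}
For a dense set of $a\in X$ there is a homeomorphism $f$ of $\Ch$, conformal on $V$, such that $f(K)$ has area zero and $a\circ f^{-1}\in W^{1,2}(\Ch)$.
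\end{theo}

A result of this kind underlies the proof of \cite[Theorem 5.1]{O1}. That proof also uses mutually compatible functions and barriers of small energy, and it rests on the uniformization theory of \cite{O2}. We give a direct proof by Baire category and orthogonal projection.

Put $\omega(u,w)=\int_Vdu\wedge dw$ for $u,w\in\DD(V)$. By Stokes' theorem, $\omega(u,\cdot)=0$ if $du$ has compact support in $V$. By truncation, the same holds if $u\in X$ vanishes on $K$. Let $X_0$ be the space of smooth functions that are locally constant near $K$. By the Stone--Weierstrass theorem, any two disjoint compact sets are separated by some $\chi\in X_0$ that equals $1$ near the first and $0$ near the second. Define
\[
Y=\{b\in X:\omega(b,u)=0\text{ for all }u\in X\}\supset X_0,
\]
and, for $a\in X$,
\[
\A(a)=\{\psi(a,b_1,\dots,b_k):k\ge0,\ \psi\in C^\infty(\mathbb R^{k+1}),\ b_j\in Y\}.
\]
This is a vector space closed under smooth compositions, and
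\begin{equation}\label{isotropic}
\omega(g,h)=0\qquad\text{for all }g,h\in\A(a).
\end{equation}
Indeed, let $\psi,\phi$ be smooth functions of $(s,t_1,\dots,t_k)$. Subtracting from $\psi\,d\phi$ the differential of $\int_0^s\psi\phi_s\,ds$ leaves a form $\sum\theta_j\,dt_j$. Hence $d\psi\wedge d\phi=\sum d\theta_j\wedge dt_j$. The pull-back of each term has integral zero, because $b_j\in Y$.

\begin{lemm}\label{baire}
For a dense set of $a\in X$ the following holds: for every $e\in K$ and $\eps>0$ there is $g\in\A(a)$ with $g(e)>1$ and $\|g\|<\eps$.
\end{lemm}

\begin{proof}
Fix $\eps$, and let $\mathcal O$ be the set of $a$ that have this property for all $e\in K$. Finitely many functions $g=\psi(a,b_1,\dots,b_k)$ serve all of $K$, and they depend continuously on $a$. So $\mathcal O$ is open. By Baire's theorem it suffices to show that $\mathcal O$ is dense.

Let $u\in X$ and $\eta>0$. Cover $K$ by finitely many small smooth Jordan domains $W_j$, with disjoint closures that miss $B_0$. We may arrange that $u$ oscillates by less than $\eta$ on each $W_j$ and has energy less than $\eta^2$ in $V\cap W$, where $W=\bigcup W_j$. After an arbitrarily small smooth perturbation, $u$ is also non-constant on each $\partial W_j$.

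Minimize the energy among the functions in $X$ that equal $u$ off $W$. Take a minimizing sequence $a_n$, with energies at most that of $u$, and truncate it on each $W_j$ to the interval $u(\overline{W_j})$. Then $a_n$ is within $3\eta$ of $u$ in $X$. By the parallelogram law, $a_n$ converges in $\DD(V)$ to a bounded function $\alpha$. We shall prove that $a_n\in\mathcal O$ for large $n$.

Fix $j$, and let $H_j$ be the closure in $\DD(V)$ of the functions in $X$ that vanish off $W_j$. Minimality gives $\int_V\nabla w\cdot\nabla\alpha=0$ for $w\in H_j$. In particular, $1_V\nabla\alpha$ is divergence free in $W_j$. So there is $\beta\in W^{1,2}(W_j)$ with $d\beta=1_V\,{*d\alpha}$, and
\begin{equation}\label{EL}
\int_{V\cap W_j}dw\wedge d\beta=0\qquad(w\in H_j).
\end{equation}
The function $F=\alpha+i\beta$ is holomorphic and non-constant on the domain $V\cap W_j$.

{\em Step 1: $\beta$ is continuous.} Let $B\Subset W_j$ be a disk such that the trace of $\beta$ on $\partial B$ is at most $t$. The function $\theta=1_B\min\{(\beta-t)_+,1\}$ is bounded and lies in $W^{1,2}_0(W_j)$. Approximating both factors shows that $\theta\alpha\in H_j$, and then \eqref{EL} gives $\int\theta|\nabla\beta|^2=0$. Hence $\beta\le t$ in $B$. Lower bounds are obtained in the same way. Thus the oscillation of $\beta$ on a disk is at most that on its boundary, and the Courant--Lebesgue lemma provides a continuous representative.

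Let $\chi\in C_c^\infty(W_j)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $K\cap W_j$. Then $\chi\beta\in Y$. Indeed, every $w\in X$ is the sum of a function supported in $\{\chi=1\}$ and one that vanishes near $K\cap W_j$. Equation \eqref{EL} handles the first, and Stokes' theorem handles the second.

{\em Step 2: a valence bound.} For $0\le\psi\in C_c^\infty(\C)$, put $\Psi(s+it)=\int_{-\infty}^s\psi(s'+it)\,ds'$ and $m(t)=\int_{\mathbb R}\psi(s+it)\,ds$. Then $\chi\Psi(F)\in H_j$, as the limit of $\chi\Psi(a_n+i\beta)$. By \eqref{EL} and the coarea formula,
\begin{equation}\label{valence}
\begin{split}
\int_V\chi\,\psi(F)|F'|^2&=-\int\Psi(F)\,d\chi\wedge d\beta\\
&\le\int m(\beta)|\nabla\chi||\nabla\beta|\le C\int_\C\psi .
\end{split}
\end{equation}
Here $C$ does not depend on $\psi$. This is because the level sets of the non-constant harmonic function $\beta$ have uniformly bounded length in the compact set ${\rm supp}\,\nabla\chi\subset V$.

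{\em Step 3: the functions $g$.} For $\delta>0$ choose a smooth $\theta:\C\to[0,2]$, supported in $\{|\zeta|<\delta\}$, with $\theta(0)=2$ and energy less than $\delta$. Put $g_\zeta=\chi\,\theta(F-\zeta)$. By \eqref{valence},
\[
\|g_\zeta\|\le(C\delta)^{1/2}+2\Big(\int_{\{|F-\zeta|<\delta\}}|\nabla\chi|^2\Big)^{1/2}.
\]
Since $F$ is non-constant, we can fix $\delta$ so that this is less than $\eps/2$ for all $\zeta\in\C$. The functions $g_{n,\zeta}=\chi\,\theta(a_n+i\beta-\zeta)$ belong to $\A(a_n)$, since $\beta$ agrees on ${\rm supp}\,\chi$ with an element of $Y$. Moreover,
\[
|\nabla(g_{n,\zeta}-g_\zeta)|\le C'|\nabla(a_n-\alpha)|+C'|a_n-\alpha|\,(|\nabla\alpha|+|\nabla\chi|),
\]
with $C'$ independent of $n$ and $\zeta$. So for large $n$ we have $\|g_{n,\zeta}\|<\eps$ for all $\zeta$. Given $e\in K\cap W_j$, the choice $\zeta=a_n(e)+i\beta(e)$ gives $g_{n,\zeta}(e)=2$. There are finitely many $j$, so $a_n\in\mathcal O$ for large $n$.
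\end{proof}

Fix $a$ as in Lemma \ref{baire}, write $\A=\A(a)$, and let
\[
N=\{w\in\DD(V):\omega(w,h)=0\text{ for all }h\in\A\}.
\]
Whether $w\in\DD(V)$ lies in $N$ depends only on its values near $K$.

\begin{lemm}\label{chain}
If $w_1,w_2\in N$ are smooth in $V$, and $\psi$ is smooth with bounded gradient, then $\psi(w_1,w_2)\in N$.
\end{lemm}

\begin{proof}
Let $h\in\A$. Mollifying with a partition of unity changes $h$ by an element of $X$ that vanishes on $K$. So we may assume that $h$ is smooth in $V$. Put $w_0=1$. For $\chi\in X_0$, smooth $\phi$, and $i=0,1,2$, we have
\[
\omega(\chi w_i,\phi(h))=\omega(w_i,\chi\phi(h))+\int_V d\chi\wedge d(w_i\phi(h))=0 .
\]
Let $L_t=h^{-1}(t)$. By Sard's theorem and the coarea formula, for almost every $t$ the set $L_t\cap V$ is an oriented $1$-manifold of finite length, closed in $V$, on which each $dw_i$ is integrable. Since $\phi$ is arbitrary, for almost every $t$ we also have
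\begin{equation}\label{level}
\int_{L_t\cap V}d(\chi w_i)=0\qquad(\chi\in X_0,\ i=0,1,2).
\end{equation}
One exceptional set serves all $\chi$, because the integral depends only on $\chi|_K$ and $K$ has countably many clopen subsets. By Moore's theorem \cite{Moo}, any family of disjoint simple triods in the plane is countable. So we may also assume that $L_t$ contains no simple triod.

Let $\Lambda$ be one of the countably many components of $L_t$ that meet $V$. It is locally connected outside $K$. A continuum that is locally connected outside a totally disconnected set is locally connected, and if it has no simple triod then it is an arc or a Jordan curve \cite[Chapters V and VIII]{Nad}. Also, $\Lambda$ is a decreasing intersection of clopen subsets of $L_t$, whose indicator functions are restrictions of elements of $X_0$. By dominated convergence, \eqref{level} holds with $\Lambda$ in place of $L_t$.

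Let $J\subset\Lambda$ be a closed arc whose relative boundary $\partial J$ in $\Lambda$ lies in $V$. Choose $\chi\in X_0$ equal to $1$ near $J\cap K$ and to $0$ near $(\Lambda\setminus J)\cap K$. Then $(\chi-1_J)w_i$ is piecewise smooth with compact support in $\Lambda\cap V$. Integrating its derivative gives
\[
\int_{J\cap V}dw_i=\sum_{x\in\partial J}\epsilon_x\,w_i(x),
\]
where $\epsilon_x=1$ if the orientation points out of $J$ at $x$, and $\epsilon_x=-1$ otherwise.

For $i=0$ this says $\sum\epsilon_x=0$. Hence $\Lambda$ is not an arc, and the orientation of $\Lambda\cap V$ agrees with one orientation of the Jordan curve $\Lambda$. Parametrize $\Lambda$ by the length of $\Lambda\cap V$. For $i=1,2$, the formula says that $w_i$ extends to an absolutely continuous periodic function of the parameter. Then so does $\psi(w_1,w_2)$, and therefore $\int_{\Lambda\cap V}d\psi(w_1,w_2)=0$. Summing over $\Lambda$ and integrating in $t$ gives $\omega(\psi(w_1,w_2),h)=0$.
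\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{realize}}]
We imitate the classical construction of slit maps, working in the closure $H$ of $\A$ in $\DD(V)$. By \eqref{isotropic}, $H\subset N$. Let $\lambda$ be smooth, equal to $0$ near $K$ and to ${\rm Re}\,z$ near $\infty$. Then $\Delta\lambda$ has compact support in $V\cap\C$ and integral zero. So there is $p_0\in H$ with $\int_V\nabla h\cdot\nabla p_0=\int h\,\Delta\lambda$ for all $h\in H$. The function $p=\lambda+p_0$ satisfies
\begin{equation}\label{dipole}
\int_V\nabla h\cdot\nabla p=0\qquad\text{for all $h\in H$ that vanish near $\infty$.}
\end{equation}
Taking $h\in X_0$ shows that $p$ is harmonic in $V\cap\C$ and has a single-valued conjugate $q$. Also, $p_0$ is harmonic at $\infty$. Thus $f=p+iq$ is holomorphic in $V\cap\C$, and $f(z)=z+O(1)$ at $\infty$.

Let $\chi\in C_c^\infty(\C)$ equal $1$ near a large disk $\{|z|\le R\}$. Then $\chi p\in H$, and $\chi q\in N$ by \eqref{dipole}. For $\psi\in C_c^\infty(\C)$, put $\Psi(s+it)=\int_{-\infty}^t\psi(s+it')\,dt'$. Lemma \ref{chain} gives $\omega(\chi p,\Psi(\chi f))=0$. Applying Stokes' theorem in $\{|z|>R\}$, we get
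\[
\int_{V\cap\{|z|<R\}}\psi(f)|f'|^2=-\int_{|z|=R}\Psi(f)\,dp=\int_\C\psi
\]
for all large $R$. So $f$ takes almost every value exactly once. Since $f$ is open, it is injective, and $\Ch\setminus f(V)$ has area zero. By (F1), $f^{-1}$ extends to a continuous map $\pi:\Ch\to\Ch$ whose fibers over $K$ are the holes of $f(V)$.

Let $h\in\A$. For every $\psi\in C_c^\infty(\C)$, Lemma \ref{chain} gives
\[
\int_{f(V)}d(h\circ\pi)\wedge d\psi=\omega(h,\psi\circ f)=0 .
\]
Thus the $L^2$ form $1_{f(V)}\,d(h\circ\pi)$ is closed in $\C$, and so is the differential of a Sobolev function. As $f(V)$ is connected and has full measure, $h\circ\pi$ lies in $W^{1,2}(\Ch)$ and has the same energy as $h$. Applied to the functions of Lemma \ref{baire}, this shows that every continuum $\pi^{-1}(e)$ has capacity zero, and so is a point. Hence $\pi$ is a homeomorphism. Taking $h=a$ finishes the proof.
\end{proof}

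\subsection{Generalized Jordan Sets}

\begin{prop}\label{local}
Let $K$ be a compact generalized Jordan set in an open set $W$, let $v$ be a potential for $(W,K)$, and let $\eps>0$. There are a homeomorphism $f$ of $\Ch$, conformal off $K$, and a function $a$ on $W$, such that:
\begin{itemize}
\item[(1)] $a=v$ outside a compact subset of $W$, and $a\ge\inf v-1$;
\item[(2)] $a\circ f^{-1}\in W^{1,2}_{\rm loc}(f(W))$, with energy at most $\int_{W\setminus K}|\nabla v|^2+\eps$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\chi_0,\chi\in C_c^\infty(W)$ with values in $[0,1]$, such that $\chi=1$ near $K$ and $\chi_0=1$ near ${\rm supp}\,\chi$. By the product rule along tame curves, $v_0=\max\{\chi_0v,\inf v\}$ is a potential for $(\Ch,K)$. Let $V=\Ch\setminus K$. By Lemma \ref{density} and truncation, there is a continuous $u\ge\inf v$ as close to $v_0$ in $\DD(V)$ as we wish. After a uniformly small change in the interior of $K$, we may assume that $u$ is smooth there.

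Let $S$ be a countable set that is dense in the boundary of each non-degenerate component of $K$. Let $O\subset\mathbb R$ be an open set containing $u(S)$, and put $u_1=\int_0^u1_{\mathbb R\setminus O}(t)\,dt$. Recall that $\nabla u=0$ almost everywhere on the preimage of a null set. So if $O$ has small measure, $u_1$ is close to $u$ both uniformly and in $\DD(V)$. Moreover, $u_1$ is constant on an open disk around each point of $S$.

Remove these disks from $K$. From the interior of $K$, also remove an open neighborhood of the rational horizontal and vertical lines, so thin that $u_1$ has small energy on it. The remaining compact set $K_0$ contains no non-degenerate continuum. The function $u_1$ lies in $\DD(\Ch\setminus K_0)$ and has small energy on $K\setminus K_0$. Theorem \ref{realize}, applied to $K_0$, gives a function $a_0$ close to $u_1$ and a homeomorphism $f$. If all the approximations are fine enough, then $a=\chi a_0+(1-\chi)v$ satisfies (1) and (2).
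\end{proof}

We use this proposition through the following construction.

\smallskip\noindent
{\bf Gluing.} Let $G\ne\Ch$ be a simply connected domain, $K$ a generalized Jordan set in $G$, and $v$ a potential for $(G,K)$. The space $K$ is locally compact with compact components, so it is a countable disjoint union of compact, relatively open sets $K_j$. Choose disjoint open sets $W_j\Subset G$, locally finite in $G$, with $W_j\cap K=K_j$. Apply Proposition \ref{local} in each $W_j$ with $\eps=2^{-j}$, and call the results $f_j$ and $a_j$.

The maps $f_j|_{W_j}$ and the identity on $G\setminus K$ form a conformal atlas on $G$. The uniformization theorem gives a homeomorphism $f$ of $G$ onto $\C$ or $\D$ that is conformal off $K$. Let $a=a_j$ on $W_j$, and $a=v$ elsewhere. Then
\begin{equation}\label{glued}
a\circ f^{-1}\ \text{is locally in $W^{1,2}$ and has finite energy.}
\end{equation}

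\section{Sharp Forms of the Continuity Theorem}\label{S4}

\subsection{The First Sharp Continuity Theorem}

\begin{proof}[{\bf Proof for Theorem \ref{T1}: (a) implies (b) and (c)}]
Let $\partial\Omega$ be a Peano compactum. Suppose that $\varphi$ has two cluster values at a point $z_0\in\partial U$, and let $Q$ be the hole of $U$ containing $z_0$. By (F2), there are subdomains $N_1,N_2\subset U$, both with $z_0$ in their closures, such that $\dist(\varphi(N_1),\varphi(N_2))=2d>0$. We shall contradict (a).

List as $Q_1,Q_2,\dots$ the holes of $U$, other than $Q$, that are non-degenerate, or have non-degenerate image under $\varphi^B$, or do not lie in $E$. Put $d_i=\diam Q_i$. By (F1), choose open sets $W_i\supset Q_i$ with
\[
b_i:=\diam\varphi^*(W_i)\le\diam\varphi^B(Q_i)+2^{-i}.
\]
We require $W_i$ to lie within distance $\frac12\dist(z_0,Q_i)$ of $Q_i$, and also within distance $d_i$ of $Q_i$ if $d_i>0$. If $d_i=0$, we take $W_i$ so small that the curves which surround $z_0$ in $D_1(z_0)$ and meet $W_i$ have modulus less than $2^{-i}$. We {\bf discard} these curves.

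The set $F=\Ch\setminus(U\cup Q\cup\bigcup W_i)$ is closed in $\Ch\setminus Q$. It consists of point holes that lie in $E$ and have point images. Let $\gamma'\subset\Ch\setminus Q$ be a rectifiable arc that meets $N_1$ and $N_2$, and meets $F$ in a countable set. The continuum $\varphi^*(\gamma')$ is covered by $\varphi(\gamma'\cap U)$, a countable set, and the sets $\varphi^*(W_i)$ with $W_i\cap\gamma'\ne\emptyset$. Therefore
\begin{equation}\label{length}
2d\le\int_{\gamma'\cap U}|\varphi'|\,ds+\sum_{W_i\cap\gamma'\ne\emptyset}b_i,
\end{equation}
where the spherical derivative $|\varphi'|$ is square integrable on $U$.

Next we find a compact set $K$, with $z_0\in K\subset F\cup\{z_0\}$, such that for small $r$ every rectifiable curve of $\Gamma(K,z_0,r)$ that is not discarded contains such an arc $\gamma'$. Any such $K$ is totally disconnected. If $Q=\{z_0\}$, take $K=F\cup\{z_0\}$.

Otherwise, the Sch\"onflies theorem gives a homeomorphism $\Theta$ of $\Ch$ that takes $z_0$ to $0$ and $\Ch\setminus Q$ to the upper half-plane. Choose $r_k\downarrow0$ so that $N_1$ and $N_2$ both meet $\{|\Theta|>r_1\}$, and so that the curves meeting both $\{|\Theta|=r_k\}$ and $\{|\Theta|=r_{k+1}\}$ have modulus less than $2^{-k}$. We discard these curves too. Each $\Theta(N_i)$ contains an arc that crosses the annulus $\{r_{k+2}\le|w|\le r_k\}$. Both arcs lie in a compact sector
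\[
S_k=\{r_{k+2}\le|w|\le r_k,\ \theta_k\le\arg w\le\pi-\theta_k\},\qquad\theta_k>0.
\]
Put $K=\{z_0\}\cup\bigcup_k(F\cap\Theta^{-1}(S_k))$. If $\gamma\in\Gamma(K,z_0,r)$ is not discarded, then $\Theta(\gamma)$ winds around $0$ inside one of these annuli. So it has a subarc in $S_k$ joining the radial sides, and this subarc meets $\Theta(N_1)$ and $\Theta(N_2)$, as required.

The discarded curves have finite modulus. The remaining rectifiable curves $\gamma\in\Gamma(K,z_0,r)$ satisfy \eqref{length} with $\gamma$ in place of $\gamma'$. Only indices with $d_i>0$ occur in the sum, and only large indices occur when $r$ is small.

In case (b), the sum is less than $d$ for small $r$. So $|\varphi'|1_U/d$ is admissible for the remaining curves.

In case (c), first consider the indices in the sum with $d_i\ge\frac1{10}\diam\gamma$. These holes come within $2\diam\gamma$ of $z_0$, so cofatness bounds their number in terms of $\tau$. For small $r$ they contribute less than $d$. For each other index, $\gamma$ has length at least $d_i$ in a fixed disk $B_i$ of radius $3d_i$ centered on $Q_i$. These indices contribute at most $\int_\gamma h$, where
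\[
h=\sum_{d_i>0}b_id_i^{-1}1_{B_i}.
\]
As in \cite{N1}, $h$ is square integrable. Indeed, for $0\le g\in L^2$ with maximal function $Mg$, cofatness gives
\[
\int hg\le C\sum b_id_i^{-1}\int_{Q_i}Mg\le C'\Big(\sum b_i^2\Big)^{1/2}\|g\|_2 .
\]
So the weight $(|\varphi'|1_U+h)/d$ is admissible for the remaining curves.

In both cases $\Gamma(K,z_0,r)$ has finite modulus, which contradicts (a).
\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{T1}: the last assertion and the converse}]
Suppose that a weight $\rho$ is admissible for $\Gamma(K,z_0,r)$. Choose a Jordan domain $\Delta\subset D_r(z_0)$ with $z_0\in\Delta$ and $\partial\Delta\cap K=\emptyset$. Put $\Delta^*=\Delta\setminus\{z_0\}$ and $K^*=K\cap\Delta^*$. If a closed rectifiable curve $\gamma$ is tame for $(\Delta^*,K^*)$ and winds $n$ times around $z_0$, then
\begin{equation}\label{wind}
\int_\gamma\rho\,ds\ge|n|.
\end{equation}
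Indeed, the integral cycle defined by $\gamma$ is a sum of oriented Jordan curves whose length measures add up to its mass measure \cite[4.2.25]{Fed}. At least $|n|$ of them surround $z_0$, and these belong to $\Gamma(K,z_0,r)$.

Let $T$ generate the deck group of the universal cover of $\Delta^*$. Let $x_0$ be a lift of a point on a segment of finite $\rho$-length in $\Delta\setminus K$. On the cover, define
\[
v(x)=\inf\Big\{n+\int_\gamma\rho\,ds\Big\},
\]
where $n\in\mathbb Z$ and $\gamma$ is a rectifiable tame curve with a lift from $T^nx_0$ to $x$. Then $v\circ T=v+1$. By (F6) and \eqref{wind}, $v$ is finite over every non-constant tame curve of finite $\rho$-length, and hence almost everywhere off $K$. Give it finite values on the remaining null set, keeping $v\circ T=v+1$. Then each branch of $v$ over a disk in $\Delta^*$ is a potential with weight $\rho$.

Apply the gluing construction to $G=\Ch\setminus\{z_0\}$ and $K^*$. Since $K^*$ is totally disconnected, each $W_j$ can be chosen inside a disk in $\Delta^*$, where we use a branch of $v$. We modify the other branches by the same amount. The resulting function $a$ is multi-valued on $\Delta^*$ with period $1$, and \eqref{glued} holds on $f(\Delta^*)$.

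If $f(G)=\C$, then $\int_{|w|=t}|\nabla(a\circ f^{-1})|^2\,ds\ge1/(2\pi t)$ for almost all large $t$. This contradicts \eqref{glued}. Hence $f(G)=\D$, and $f$ maps $\Ch\setminus K$ conformally onto $\D$ minus a relatively closed, totally disconnected set. This proves the last assertion.

If (a) fails, we can take $K\subset E\cup\{z_0\}$. The map just constructed then violates both (b) and (c).
\end{proof}

\begin{prop}\label{removable}
If every totally disconnected compact subset of $E$ is conformally removable, then $E$ is countably weak.
\end{prop}

\begin{proof}
Otherwise, run the preceding construction with $K\subset E\cup\{z_0\}$. Every $K_j$ is removable, so every $f_j$ is a M\"obius map. Then $f$ maps $\Ch\setminus\{z_0\}$ conformally onto $\D$, contrary to Liouville's theorem.
\end{proof}

Compact sets of $\sigma$-finite length are CNED, and compact CNED sets are removable \cite{N2}. So Theorem \ref{T1} contains Theorems \ref{B}(i) and \ref{C}.

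\subsection{The Second Sharp Continuity Theorem}
The next lemma proves the first assertion of Theorem \ref{T2}.

\begin{lemm}\label{open}
If $\partial\Omega$ is a Peano compactum, there is a conformal map $S$ of $\Omega$ onto a generalized Jordan domain such that $S^{-1}$ is uniformly continuous. Moreover, $S$ extends continuously to each component of $\partial\Omega$ that is a point or a Jordan curve.
\end{lemm}

\begin{proof}
Let $P_1,P_2,\dots$ be the non-degenerate holes, and let $S_0$ be the identity. Given $S_{n-1}$, let $g$ be a Riemann map onto $\Ch\setminus S_{n-1}^B(P_n)$. Put $T_n(w)=g(r_ng^{-1}(w))$ with $r_n<1$, and $S_n=T_n\circ S_{n-1}$. The $n$th hole is now bounded by the Jordan curve $g(r_n\partial\D)$. By (F3), $\partial S_n(\Omega)$ is again a Peano compactum. By Theorem \ref{A}, $T_n^{-1}$ is uniformly continuous, and the uniform distance $\eps_n$ from $T_n$ to the identity is as small as we wish when $r_n$ is close to $1$.

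After step $n$, choose $\eta_n\in(0,1/n)$ so that points of $\Omega$ at distance at least $1/n$ have $S_n$-images at distance at least $\eta_n$. Require the same for the points of each of the first $n$ Jordan curves and their current images. Choose the later radii so that $\sum_{m>n}\eps_m<\eta_n/3$.

Then $S_n$ converges uniformly to a conformal map $S$ with uniformly continuous inverse, and the successive images of each Jordan curve converge to a Jordan curve. Corresponding components of $\partial S(\Omega)$ and $\partial S_n(\Omega)$ are within Hausdorff distance $1/n$. Hence $S(\Omega)$ is a generalized Jordan domain. The last assertion holds for each $S_n$ and passes to the uniform limit.
\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{T2}: sufficiency}]
Let $\Omega$ be countably accessible. Let $z_0\in\partial U$ lie in the hole $Q$, and put $P=\varphi^B(Q)$. If $P$ is a point, then $\varphi$ has a limit at $z_0$ by (F1). Otherwise $g_P$ is continuous on $\overline\D$, so it suffices to treat $g_P^{-1}\circ\varphi$. We may thus assume $P=\Ch\setminus\D$.

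Suppose that $\varphi$ has cluster values $w_1\ne w_2$ at $z_0$. By (F2), there are arcs $c_n\subset U\cap D_{1/n}(z_0)$ such that the end points of $\varphi(c_n)$ tend to $w_1$ and $w_2$. By (F1), the arcs $\varphi(c_n)$ approach $\partial\D$ uniformly. After passing to a subsequence, they all cross the sector over one fixed arc of $\partial\D$ from side to side. Let $I$ be a smaller arc in the interior of that arc. Every $\gamma\in\Gamma(P,I)$ meets $\varphi(c_n)$ for all large $n$. So the function
\[
v(w)=\log\log\frac{10}{\dist(\varphi^{-1}(w),z_0)}
\]
is unbounded on $\gamma\cap\Omega$.

By conformal invariance, $v$ has finite energy in $\Omega$. It extends continuously to all point holes of $\Omega$, except the countably many that correspond to non-degenerate holes of $U$. If $\gamma$ is locally rectifiable and avoids these exceptions, (F5) forces $\int_{\gamma\cap\Omega}|\nabla v|\,ds=\infty$. By (F4), $\Gamma(P,I)$ has modulus zero, a contradiction.
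\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{T2}: necessity}]
Suppose that $\Gamma(P,I)$ has modulus zero for a closed arc $I$. By (F3), $g_P^{-1}(\Omega)$ is bounded by a Peano compactum, so Lemma \ref{open} provides a map $S$ on it. Take a weight $\rho\ge1$ as in (F4) for $\Gamma(P,I)$, and transport it to $(\rho\circ S^{-1})|(S^{-1})'|$. By (F5), a rectifiable tame curve of finite length for the new weight pulls back to a rectifiable tame curve of finite $\rho$-length. So the tame curves tending to a point of $S(I)$ have modulus zero.

The continuous map $g_P\circ S^{-1}$ is not constant on $S(I)$. Hence it suffices to prove the following claim.

\smallskip
{\em Let $\Omega$ be a generalized Jordan domain, $P$ a hole, and $I\subset\partial P$ a closed arc. Suppose that the tame curves tending to a point of $I$ have modulus zero. Then some conformal map of a generalized Jordan domain onto $\Omega$ has $I$ as a cluster set.}
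\smallskip

Assume $\infty\in\Omega$. We first block the approach to $I$ from inside $P$. Shrink the Whitney squares of the interior of $P$ to disjoint closed squares, so slightly that $1/\dist(z,\partial P)$ is square integrable on the uncovered part of the interior. The curves in that part which tend to $\partial P$ have modulus zero.

The closed set $R=\{z:\dist(z,I)\le\dist(z,\partial P\setminus I)\}$ meets $\partial P$ exactly in $I$. It is a neighborhood of each point of $I$ other than the end points. Let $K$ be the union of those squares, and those holes of $\Omega$ other than $P$, that meet $R$. Since their diameters tend to zero, $K$ is closed in the simply connected domain $G=\Ch\setminus I$, and it is a generalized Jordan set there.

Consider a curve that is tame for $(G,K)$ and tends to a point of $I$. Either it tends to an end point of $I$, or it has a terminal subcurve in $R$. In the second case, that subcurve is tame for $\Omega$ or lies in the uncovered part of $P$. So all these curves together have modulus zero. Choose a weight $\rho$ that has infinite integral over each of them and satisfies the hypothesis of Lemma \ref{switch} for $V=G\setminus K$.

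Let $x_0$ lie on a segment of finite $\rho$-length in $V$. Let $v(x)$ be the infimum of the $\rho$-lengths of rectifiable tame curves from $x_0$ to $x$. Then $v(x)\to\infty$ as $x\to I$. Otherwise Lemma \ref{switch} would give a tame curve of finite $\rho$-length tending to a point of $I$. By (F6), the subset of $V$ where $v=\infty$ has area zero and meets no non-constant tame curve of finite $\rho$-length. Redefine $v$ there as $1/\dist(x,I)$. Now $v$ is a potential for $(G,K)$ that tends to $\infty$ at $I$.

Apply the gluing construction. The sets $W_j$ are locally finite and $a_j\ge\inf_{W_j\setminus K}v-1$, so $a$ also tends to $\infty$ at $I$. A Sobolev function of finite energy in $\D$ has finite limits along almost all radii. By \eqref{glued}, we must have $f(G)=\C$.

Setting $f=\infty$ on $I$ gives a continuous map of $\Ch$ that collapses $I$ and is injective elsewhere. It takes $\partial P$ to a Jordan curve, and it is a homeomorphism on each other component of $\partial\Omega$. By uniform continuity, $U=f(\Omega)$ is a generalized Jordan domain. The conformal map $f^{-1}:U\to\Omega$ has cluster set $I$ at $\infty$.
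\end{proof}

\begin{prop}\label{lines}
Let $\infty\in\Omega$. Suppose that almost every straight line meets only finitely many non-degenerate holes and only countably many point holes. Then $\Omega$ is countably accessible.
\end{prop}

\begin{proof}
Fix $P$ and $I$. Take $z\in\D$ close to the midpoint of $I$, so that $w_0=g_P(z)$ is at a small distance $\delta$ from $P$. Then $P$ contains a non-degenerate continuum $P_0$ within distance $2\delta$ of $w_0$. Choose $w\in D_\delta(w_0)$ so that almost every line through $w$ has the stated property, and no line through $w$ contains $P_0$. The rays from $w$ that meet $P_0$ fill an angle. Stop them when they first meet $P$.

By (F3), if $z$ is close enough to $\partial\D$, these segments pull back to curves that tend to points of $I$. Almost every one of them has a tame terminal subsegment away from $w$. Integration in polar coordinates shows that no weight has infinite integral over all these subsegments. By (F4) and conformal invariance, $\Gamma(P,I)$ has positive modulus.
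\end{proof}

The hypotheses of Theorem \ref{B}(ii) imply that of Proposition \ref{lines}. This follows from the Borel--Cantelli lemma, and from the fact that a set of $\sigma$-finite length meets almost every line in a countable set \cite[Lemma 1.3]{HS94}.

\section{Examples Based on the Two Criteria}\label{S5}

\begin{exam}[{\bf A countably weak set of positive area}]\label{area}
Let $F\subset[0,1]$ be the symmetric Cantor set whose $2^k$ intervals of generation $k$ have length $2^{-k-1}(1+\frac1{k+1})$. Then $E=F\times F$ has area $\frac14$, so it is neither removable nor CNED.

Each interval of generation $k$ has a part of length $2^{-k-1}/(k+1)$ outside $F$. An arbitrary interval of length $2^{-k}$ either contains an interval of generation $k+2$ or meets at most two of them. So it contains a set of measure $c2^{-k}/k$ disjoint from $F$, for an absolute constant $c>0$.

Given $z_0=x_0+iy_0$, pick such a set in each of the four intervals $x_0\pm[2^{-k},2^{1-k}]$ and $y_0\pm[2^{-k},2^{1-k}]$. The boundaries of the rectangles whose sides have coordinates in these sets surround $z_0$ and miss $E$. They sweep out a set $A_k$ of area $O(4^{-k}/k)$. If $\rho$ is admissible for them, averaging gives $1\le Ck2^k\int_{A_k}\rho$, and so $\int_{A_k}\rho^2\ge c'/k$. The sets $A_k$ are essentially disjoint and $\sum1/k=\infty$. Hence $E$ is countably weak.
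\end{exam}

The last two examples share one mechanism. The square $P=[-1,0]\times[0,1]$ is a hole, and compact {\bf barriers} $B_k$ converge to its right side. Each barrier is opened along a neighborhood $O_k$ of a set of logarithmic capacity zero. We take $O_k$ so small that the curves of diameter at least $1/k$ that meet it have modulus less than $2^{-k}$. Put $\Omega=\Ch\setminus(P\cup\bigcup B_k)$. If every tame curve tending to a point of $\{0\}\times[\frac13,\frac23]$ meets infinitely many $O_k$, then these curves have modulus zero. Theorem \ref{T2} then gives a map $\varphi:U\to\Omega$ with no continuous extension.

\begin{exam}[{\bf Summability is optimal}]\label{slits}
Let $d_n>0$ satisfy $d_n\to0$ and $\sum d_n=\infty$. Divide each segment $\{1/k\}\times[0,1]$ into finitely many pieces, so that the $n$th piece overall has length at most $d_n$. Remove tiny disks around the division points, with union $O_k$, and let $B_k$ be what remains. The resulting domain is countably connected and bounded by a Peano compactum, and the mechanism applies.

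Thus Theorem \ref{B} fails as soon as the diameters are only dominated by a given non-summable null sequence. For one particular sequence this was shown in \cite[Section 5]{LY}, by an example based on an idea of Bishop.
\end{exam}

\begin{exam}[{\bf Removability in the target is not enough}]\label{gates}
Fix $k\ge1$. We construct a Cantor set $C\subset[2^{-k},\frac32 2^{-k}]$ and a family of disjoint closed intervals in $[0,1]$, called {\bf gates}. The $2^m$ intervals of generation $m$ of $C$ have length $\lambda_m$ and sit at the ends of their parents, with $\lambda_0=2^{-k-1}$.

At step $m\ge1$, choose a power of two $s_m\le\min\{\lambda_{m-1}/10,100^{-m}\}$ such that the end points of all earlier gates are multiples of $s_m$. In each grid interval $[is_m,(i+1)s_m]\subset[0,1]$ not contained in an earlier gate, take the concentric interval of length $l_m=4^{-m-k}s_m$ as a gate of generation $m$. Then choose $\lambda_m\le\min\{l_m,e^{-2^m}\}$. This makes the logarithmic capacity of $C$ zero. Let $O_k$ be a neighborhood, as above, of the product of $C$ with the set of end points of the gates.

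Consider the rectangles $J\times J'$, where $J$ is an interval of $C$ and $J'$ is a gate of the same generation. They are disjoint, and their diameters add up to at most $2\cdot4^{-k}$. Let $B_k$ be the union of $(C\times[0,1])\setminus O_k$ and those rectangles that are not contained in $O_k$. These rectangles can accumulate only on $(C\times[0,1])\setminus O_k$. Hence $B_k$ is compact, and each of its rectangles is an isolated component. The rest of $B_k$ lies in the totally disconnected compact set $F_k=C\times F$, where $F$ is $[0,1]$ minus the interiors of the gates.

So $\Omega$ is a generalized Jordan domain and $\Omega\in\ell^1$. A tame curve that crosses all the segments $\{x\}\times[0,1]$, $x\in C$, must meet $O_k$, since $C$ is uncountable. Therefore some $\varphi:U\to\Omega$ does not extend.

Nevertheless, every compact set of point components of $\partial\Omega$ is conformally removable. Such a set lies in finitely many $F_k$. So it suffices to consider a homeomorphism $w$ of a neighborhood of $C\times[0,1]$ into $\C$ that is conformal off $F_k$, and to show that it is conformal.

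Let $y\mapsto y'$ contract each grid interval of step $m$ affinely onto its concentric interval of length $l_m$. For each interval $[x_1,x_2]$ of generation $m$, replace the horizontal segment from $(x_1-s_m,y)$ to $(x_2+s_m,y)$ by the polygon through $(x_1,y')$ and $(x_2,y')$. These detours miss $F_k$ unless $y$ is a grid point. The integral over $y\in[0,1]$ of their total $|w'|$-length is at most a constant times
\[
4^{m+k}(2^ms_m)^{1/2}\|w'\|_2,
\]
which tends to zero as $m\to\infty$. Hence $w$ is absolutely continuous on almost every horizontal line. Almost every vertical line misses $F_k$, so $w\in W^{1,2}_{\rm loc}$. Since $F_k$ has area zero, $w$ is conformal by Weyl's lemma.
\end{exam}

\end{document}
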